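# A short proof of convergence for the fully discrete, regularized Calderón problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felisi and Rondi proved that total variation regularization of the Calderón problem converges when the conductivity, the forward problem and the measurements are all discretized, with parameters tied polynomially to the noise level. We give a short proof of their theorem in its full generality. The main estimate comes from inserting a translate of the potential into the energy. The proof also enlarges the admissible range of parameters.

## 1. Introduction

### Known results

Rondi proved convergence of total variation regularization for discontinuous conductivities [R1], and later added a discretization of the unknown [R2]. Gehre, Jin and Lu [GJL] proved convergence of finite element approximations with the electrodes and the regularization parameter held fixed.

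Felisi and Rondi [FR, Theorem 5.1] let the noise, the regularization parameter, the mesh size and the electrode size tend to zero together. To my knowledge, theirs is the strongest result for this scheme, and their proof is the only one available. Di Donato and Rondi [DR] recently treated an analogous scattering problem, discretizing the coefficients and the measurements.

### What is new

We prove all of [FR, Theorem 5.1], in every dimension and for both tensor and scalar conductivities, from three short lemmas. The two technical parts of the original proof are replaced as follows.

| Part | In [FR] | Here |
|---|---|---|
| Finite element error | A mollified equation, a commutator estimate, a Caccioppoli argument, a separate boundary layer, $W^{2,q}$ interpolation with cases $N\le6$ and $N\ge7$, and a balance of three scales | One translate inserted into the energy, and one scale (Lemma 1) |
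| Electrodes | Fredholm inversion and operator-norm approximation of the Neumann-to-Dirichlet map, uniformly over Galerkin subspaces | One test function and one weak limit, with no discretization of the complete electrode model (Lemma 3) |

The hypotheses also become weaker: compare (6) with (7) below.

We use no lemma from [FR]. Besides Lax–Milgram and textbook facts about Sobolev and $BV$ functions, the only input is Meyers' classical estimate. That estimate is already needed to state the theorem of [FR], because it defines the exponents. Unlike [FR], we do not track how intermediate constants depend on the domain; the theorem does not involve those constants.

### Credit for ideas

- Obtaining regularity from translations of an energy is Savaré's form [S] of Nirenberg's difference quotient method. Here we apply it globally, after extending the coefficient by zero, so that the boundary becomes just another jump of a $BV$ coefficient.
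- The combination of Meyers' and Hölder's inequalities and the compactness-and-recovery scheme are used as in [R1, FR].
- Lemma 2 is the construction of [R2, FR], with a direct proof.
- The test currents in Lemma 3(b) are Hyvönen's [Hy].
- For smooth planar domains, an estimate like Lemma 3(a) is [Ha, Theorem 2.2].

## 2. Setting and statement

### Meshes and conductivities

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded polyhedral Lipschitz domain. For each $0<h\le1$, fix a conforming triangulation in which every simplex $K$ has diameter $h_K\le h$ and contains a ball of diameter $h_K/s$, with $s$ fixed. Let $X_h$ be the space of continuous piecewise affine functions, and let $\Pi_h$ be nodal interpolation.

Fix $0<\lambda_0\le\lambda_1$. Let $\Sigma$ be the set of symmetric $N\times N$ matrices with eigenvalues in $[\lambda_0,\lambda_1]$. In the scalar case, keep only the multiples of the identity. In both cases $\Sigma$ is compact and convex.

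Let $\mathcal M$ be the set of measurable maps $\Omega\to\Sigma$, with the $L^1$ distance. Let $\mathcal M_h$ consist of those whose entries lie in $X_h$. Matrices carry the operator norm. As in [FR], the penalty is
$$\operatorname{TV}(A)=\big\|\big(|DA_{ij}|(\Omega)\big)_{i,j}\big\|,$$
with value $+\infty$ if $A\notin BV$.

### The forward problem

Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\partial\Omega)$, and let $L^2_*$ be the subspace of functions with mean zero. For $A\in\mathcal M$ and $g\in L^2_*$, the *potential* is the function $v\in H^1(\Omega)$ with zero boundary mean such that
$$\int_\Omega A\nabla v\cdot\nabla w=\langle g,w\rangle\qquad\text{for all }w\in H^1(\Omega).\tag{1}$$
Set $\mathcal N(A)g=v|_{\partial\Omega}$. Replacing $H^1(\Omega)$ by $X_h$ defines $\mathcal N_h(A)$. Both operators are compact and self-adjoint on $L^2_*$. With
$$J_A(w)=2\langle g,w\rangle-\int_\Omega A\nabla w\cdot\nabla w,$$
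we have
$$\langle g,\mathcal N(A)g\rangle=J_A(v),\qquad \langle g,\mathcal N_h(A)g\rangle=\max_{X_h}J_A.\tag{2}$$

**Meyers' estimate** ([M]; for the Neumann problem on Lipschitz domains, [GM]). There is $Q_1>2$, depending on $\Omega,\lambda_0,\lambda_1$, with the following property. Let $2\le q\le Q_1$, and let $q'$ be the conjugate exponent. If the right side of (1) is replaced by $f(w)$, where $f\in(W^{1,q'}(\Omega))'$ and $f(1)=0$, then $\|v\|_{W^{1,q}(\Omega)}\le C\|f\|$.

Fix any such $Q_1$, for instance the one in [FR], and put
$$p=\min\Big\{Q_1,\frac{2N}{N-1}\Big\},\qquad \kappa=1-\frac2p\in\Big(0,\frac12\Big].$$
Since $p'\ge 2N/(N+1)$, the trace maps $W^{1,p'}(\Omega)$ boundedly into $L^2(\partial\Omega)$. Hence the potential satisfies
$$\|v\|_{W^{1,p}(\Omega)}\le C\|g\|_{L^2(\partial\Omega)}.\tag{3}$$

### Electrodes

An *electrode system* consists of nonempty relatively open sets $e_m\subset\tilde e_m\subset\partial\Omega$ and contact impedances $z_m$, for $m=1,\dots,M$. The sets $\tilde e_m$ are disjoint and cover $\partial\Omega$ up to a null set. Writing $|\cdot|$ for surface measure, we assume as in [FR] that, for all $m,l$,
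$$\operatorname{diam}\tilde e_m\le\eta|\tilde e_m|^{1/(N-1)},\qquad |\tilde e_m|\le\theta|e_m|,\qquad |e_m|\le\mu|e_l|,\qquad z_m\ge Z.\tag{E}$$
Here $\eta,\theta,\mu,Z$ are fixed positive constants. The size of the system is $\delta=\max_m\operatorname{diam}e_m$.

Let $\mathbb R^M_*$ be the space of vectors with sum zero. For $I\in\mathbb R^M_*$, put
$$\Phi I=\sum_m \frac{I_m}{|e_m|}\mathbf 1_{e_m}.$$
Then $\Phi$ is a bijection onto a subspace of $L^2_*$, and $\|\Phi\|\,\|\Phi^{-1}\|\le\sqrt\mu$. Let $P$ be the orthogonal projection of $L^2(\partial\Omega)$ onto that subspace. Note that $P$ annihilates constants.

Given $I\in\mathbb R^M_*$, the *complete electrode model* [SCI] determines $(u,U)\in H^1(\Omega)\times\mathbb R^M$, up to a common additive constant, by
$$\int_\Omega A\nabla u\cdot\nabla w+\sum_m\frac1{z_m}\int_{e_m}(u-U_m)(w-W_m)=I\cdot W\tag{4}$$
for all $(w,W)\in H^1(\Omega)\times\mathbb R^M$. The *resistance matrix* of [FR] is defined by $R(A)I=\Phi^{-1}Pu$. The entries of this vector are the integrals $\int_{e_m}u$, with $u$ normalized so that they sum to zero.

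For an operator $T$ on $L^2_*$, define the matrix $[T]$ by
$$[T]I=\Phi^{-1}PT\Phi I.$$
Both $R(A)$ and $[T]$ are set to zero on constant vectors. The *simplified resistance matrix* of [FR] is $[\mathcal N_h(A)]$.

### The theorem

Fix the true conductivity $A_0\in\mathcal M\cap BV$. For each $0<\varepsilon\le1$ we are given a mesh size $h$, an electrode system of size $\delta$, a parameter $a>0$, and a data matrix $R_\varepsilon$ with
$$\|R_\varepsilon-R(A_0)\|\le\nu.$$
All of $h,\delta,a,\nu$ depend on $\varepsilon$. Let $S=\{A\in\mathcal M:\mathcal N(A)=\mathcal N(A_0)\}$, and define
$$F_\varepsilon(A)=\frac{\|[\mathcal N_h(A)]-R_\varepsilon\|^2}{a}+\operatorname{TV}(A)\quad\text{on }\mathcal M_h,\qquad F_0(A)=\operatorname{TV}(A)\quad\text{on }S.$$
Both functionals equal $+\infty$ elsewhere in $\mathcal M$. Let $\hat S$ be the set of minimizers of $F_0$.

**Theorem.** *Suppose that, as $\varepsilon\to0$,*
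$$a\to0\qquad\text{and}\qquad \frac{(h^\kappa+\delta+\nu)^2}{a}\to0.\tag{5}$$
*Then the following hold.*

1. *Each $F_\varepsilon$, $0\le\varepsilon\le1$, attains its minimum, and $\min F_\varepsilon\to\min F_0<\infty$.*
2. *If $\limsup_{\varepsilon\to0}F_\varepsilon(A_\varepsilon)<\infty$, then $\operatorname{dist}(A_\varepsilon,S)\to0$. For every sequence $\varepsilon_n\to0$, a subsequence of $A_{\varepsilon_n}$ converges in $L^1$ to an element of $S$. In particular, if $S=\{A_0\}$, then $A_\varepsilon\to A_0$ in $L^1$.*
3. *If $F_\varepsilon(A_\varepsilon)-\min F_\varepsilon\to0$, then the conclusions of part 2 hold with $\hat S$ in place of $S$.*

### Why this contains the theorem of Felisi and Rondi

Theorem 5.1 of [FR] asserts parts 1–3 for
$$\nu=M\varepsilon,\qquad a=c\varepsilon^\gamma,\qquad h\le c_0\varepsilon^{a_1},\qquad c_1\varepsilon^{a_2}\le\delta\le c_2\varepsilon^{a_2},$$
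with positive constants and exponents, under the conditions
$$\gamma<a_2,\qquad \gamma+2(N-1)a_2<2,\qquad\gamma<2a_1\alpha_1,\qquad\gamma<\beta_1.\tag{6}$$
Here $\beta_1=\frac12-\frac1{Q_1}$. Solving the equation that defines $\alpha_1$ in [FR] gives
$$\alpha_1=\frac{k}{k+d},\qquad k=\frac{(Q_1-2)^2}{2Q_1(3Q_1-2)}=\frac{\beta_1^2}{1+\beta_1},\qquad d=\max\Big\{2,\frac{N-2}2\Big\}.$$

By (E), $\delta^{N-1}\le C\min_m|e_m|\le C|\partial\Omega|/M$, so $\nu\le C\delta^{1-N}\varepsilon$. Therefore (5) holds as soon as
$$\gamma<2a_2,\qquad\gamma+2(N-1)a_2<2,\qquad\gamma<2a_1\kappa.\tag{7}$$
Since $d\ge N/3$ and $\beta_1<1/2$,
$$\alpha_1<\frac{3\beta_1^2}{N}<\min\Big\{2\beta_1,\frac1N\Big\}=\kappa.$$
Thus (6) implies (7). The variant with $\nu=\varepsilon$ in [FR, Remark 5.2] follows from (5) in the same way.

## 3. Three lemmas

Constants $C$ may depend on the fixed data and on the conductivity called $A$. They do not depend on $B,g,h,t,\varepsilon$ or on the electrode system. We write $\rho_t$ for a standard nonnegative mollifier supported in $\{|y|<t\}$.

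We use the following textbook facts about bounded Lipschitz domains; see [AFP, Chapter 3] and [L].

**Traces.** For $w\in H^1(\Omega)$,
$$\|w\|_{L^2(\partial\Omega)}^2\le C\|w\|_{L^2(\Omega)}\|w\|_{H^1(\Omega)},\tag{T1}$$
$$\min_{c\in\mathbb R}\|w-c\|^2_{L^2(\partial\Omega)}+\iint_{\partial\Omega\times\partial\Omega}\frac{|w(x)-w(y)|^2}{|x-y|^N}\le C\|\nabla w\|^2_{L^2(\Omega)}.\tag{T2}$$

**Extensions.** Functions in $W^{1,p}(\Omega)$ or $BV(\Omega)$ extend boundedly to $\mathbb R^N$, with support in a fixed ball. The $BV$ extension $f$ can be chosen with $|Df|(\partial\Omega)=0$ [AFP, Proposition 3.21]. The extension by zero of a $BV(\Omega)$ function also belongs to $BV(\mathbb R^N)$.

**Translations and compactness.** We have $\|f(\cdot+y)-f\|_{L^1(\mathbb R^N)}\le|y|\,|Df|(\mathbb R^N)$. The embedding $BV(\Omega)\subset L^1(\Omega)$ is compact, and total variation is lower semicontinuous in $L^1$. The penalty $\operatorname{TV}$ is lower semicontinuous too, because the operator norm is continuous and is monotone on matrices with nonnegative entries.

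We need only one elementary fact about finite elements. If $f$ is smooth, $x$ is interior to a simplex $K$, and $\xi\in\mathbb R^N$, then
$$|\Pi_hf(x)-f(x)|\le h\sup_K|\nabla f|,\qquad |\nabla\Pi_hf(x)-\xi|\le s\sup_K|\nabla f-\xi|.\tag{8}$$
The first inequality holds because $\Pi_hf(x)$ is a convex combination of vertex values. For the second, subtract a linear function to reduce to $\xi=0$. The ball inside $K$ then gives
$$\frac{h_K}{s}|\nabla\Pi_hf(x)|\le\operatorname{osc}_K\Pi_hf\le\operatorname{osc}_Kf\le h_K\sup_K|\nabla f|.$$

### The forward error

**Lemma 1.** *Let $A\in\mathcal M\cap BV$. For all $B\in\mathcal M$ and $0<h\le1$,*
$$\|\mathcal N_h(B)-\mathcal N(A)\|\le C\big(h^\kappa+\|A-B\|_{L^1}^\kappa\big).$$

*Proof.* Let $g\in L^2_*$ have norm one, and let $v$ be its potential for $A$. By (3), we may extend $v$ so that its norms in $W^{1,p}(\mathbb R^N)$ and $H^1(\mathbb R^N)$ are at most $C$. Since $\kappa+2/p=1$, Hölder's inequality gives, for any matrix field $H$ bounded by $2\lambda_1$,
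$$\int_{\mathbb R^N}\|H\|\,|\nabla v|^2\le\|H\|_{L^{1/\kappa}}\|\nabla v\|_{L^p}^2\le C\|H\|_{L^1}^\kappa.\tag{9}$$
Expanding the energy and using (1) gives, for every $\zeta\in H^1(\Omega)$,
$$J_B(v+\zeta)-J_A(v)=\int_\Omega(A-B)\nabla v\cdot(\nabla v+2\nabla\zeta)-\int_\Omega B\nabla\zeta\cdot\nabla\zeta.\tag{10}$$

*Step 1: translate.* For $|y|\le2$, put $\zeta_y=v(\cdot+y)-v$. Let $G\in BV(\mathbb R^N)$ be the extension of $A$ by zero. Apply (10) with $B=A$ and change variables:
$$\lambda_0\|\nabla\zeta_y\|^2_{L^2(\Omega)}\le J_A(v)-J_A(v(\cdot+y))=\int_{\mathbb R^N}\big(G(\cdot-y)-G\big)\nabla v\cdot\nabla v-2\langle g,\zeta_y\rangle.$$
Since $\|G(\cdot-y)-G\|_{L^1}\le C|y|$, the integral is at most $C|y|^\kappa$ by (9). Also $\|\zeta_y\|_{L^2}\le C|y|$ and $\|\zeta_y\|_{H^1}\le C$, so (T1) gives $|\langle g,\zeta_y\rangle|\le C|y|^{1/2}$. As $\kappa\le1/2$, we obtain
$$\|\nabla\zeta_y\|_{L^2(\Omega)}^2\le C|y|^\kappa.\tag{11}$$

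*Step 2: interpolate.* Let $w=\Pi_h(\rho_h*v)\in X_h$. For almost every $x\in\Omega$ and every $x'$ in the same simplex,
$$\nabla(\rho_h*v)(x')-\nabla v(x)=\int_{|y|\le2h}\rho_h(x'-x-y)\,\nabla\zeta_y(x)\,dy.$$
Hence (8) with $\xi=\nabla v(x)$ and the Cauchy–Schwarz inequality give
$$|\nabla w(x)-\nabla v(x)|^2\le Ch^{-N}\int_{|y|\le2h}|\nabla\zeta_y(x)|^2\,dy.$$
Integrating over $\Omega$ and using (11), we find $\|\nabla(w-v)\|_{L^2(\Omega)}^2\le Ch^\kappa$.

*Step 3: compare energies.* Put $\omega=\|A-B\|_{L^1}^\kappa$. By Young's inequality and (9), the first integral in (10) has absolute value at most $C\omega+\lambda_0\|\nabla\zeta\|_{L^2(\Omega)}^2$. Therefore
$$-C\omega-C\|\nabla\zeta\|_{L^2(\Omega)}^2\le J_B(v+\zeta)-J_A(v)\le C\omega.$$
Apply the upper bound to all $v+\zeta\in X_h$, and the lower bound to $v+\zeta=w$. By (2),
$$\big|\langle g,(\mathcal N_h(B)-\mathcal N(A))g\rangle\big|\le C(\omega+h^\kappa).$$
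The operator is self-adjoint, so this bounds its norm. ∎

### Approximating the conductivity

**Lemma 2.** *Let $A\in\mathcal M\cap BV$. For $0<h\le t\le1$ there is $A_{h,t}\in\mathcal M_h$ such that $\|A_{h,t}-A\|_{L^1}\le Ct$, and*
$$\limsup\operatorname{TV}(A_{h,t})\le\operatorname{TV}(A)\qquad\text{as }t\to0\text{ and }h/t\to0.$$

*Proof.* Extend $A$ to $\mathbb R^N$ with finite total variation and $|DA|(\partial\Omega)=0$. Compose the extension with the Euclidean nearest-point projection onto $\Sigma$. This projection is $1$-Lipschitz, so both properties persist, and the extension now takes values in $\Sigma$. Set $A_{h,t}=\Pi_h(\rho_t*A)$. It belongs to $\mathcal M_h$ because $\Sigma$ is convex.

Let $f$ be an entry of the extension, and put $f_t=\rho_t*f$. Since $\nabla f_t=\rho_t*Df$ and $h\le t$, for $x$ in a simplex $K$ we have
$$\sup_K\big(|\nabla f_t|+t\|\nabla^2f_t\|\big)\le Ct^{-N}|Df|\big(\{y:|y-x|<2t\}\big).$$
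By Fubini's theorem, the integral of the right side over $x\in\mathbb R^N$ is at most $C$. Integrating (8), with $\xi=\nabla f_t(x)$, therefore gives
$$\|\Pi_hf_t-f_t\|_{L^1(\Omega)}\le Ch,\qquad\|\nabla(\Pi_hf_t-f_t)\|_{L^1(\Omega)}\le Ch/t.$$
Moreover, $\|f_t-f\|_{L^1}\le Ct$, and as $t\to0$,
$$\int_\Omega|\nabla f_t|\le|Df|\big(\{y:\operatorname{dist}(y,\Omega)<t\}\big)\longrightarrow|Df|(\overline\Omega)=|Df|(\Omega).$$
This proves both claims for each entry. The claim for $\operatorname{TV}$ follows from the continuity and monotonicity of the matrix norm. ∎

### The electrodes

**Lemma 3.**

(a) *For $A\in\mathcal M$, we have $\|R(A)-[\mathcal N(A)]\|\le C\delta$.*

(b) *Let $T$ be compact and self-adjoint on $L^2_*$. If $\|[T]\|\to0$ along a sequence of electrode systems with $\delta\to0$, then $T=0$.*

*Proof.* Write $\bar w_m$ for the mean of $w$ on $e_m$.

(a) Consider the nonnegative symmetric form
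$$b(u,w)=\sum_m \frac1{z_m}\int_{e_m}(u-\bar u_m)(w-\bar w_m).$$
By (E), $(\operatorname{diam}e_m)^N\le C\delta|e_m|$. Jensen's inequality and (T2) give
$$b(w,w)\le\sum_m\frac{(\operatorname{diam}e_m)^N}{Z|e_m|}\iint_{e_m\times e_m}\frac{|w(x)-w(y)|^2}{|x-y|^N}\le C\delta\|\nabla w\|_{L^2}^2.$$

Given $I\in\mathbb R^M_*$, let $(u,U)$ solve (4), and let $v$ be the potential of $g=\Phi I$. Choose $W_m=\bar w_m$ in (4). Then $I\cdot W=\langle g,w\rangle$. Since $w-\bar w_m$ has mean zero on $e_m$, we may replace $U_m$ by $\bar u_m$. Thus
$$\int_\Omega A\nabla u\cdot\nabla w+b(u,w)=\langle g,w\rangle=\int_\Omega A\nabla v\cdot\nabla w.$$
Taking $w=v-u$ and using Cauchy–Schwarz for $b$, we obtain
$$\lambda_0\|\nabla w\|_{L^2}^2\le b(u,w)=b(v,w)-b(w,w)\le C\delta\|\nabla v\|_{L^2}\|\nabla w\|_{L^2}.$$
Hence $\|\nabla(v-u)\|_{L^2}\le C\delta\|\Phi I\|$. Since $P$ annihilates constants, (T2) yields $\|P(v-u)\|\le C\delta\|\Phi I\|$. Now apply $\Phi^{-1}$ and use $\|\Phi\|\,\|\Phi^{-1}\|\le\sqrt\mu$.

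(b) Fix $g\in L^2_*$. Put $I_m=\int_{\tilde e_m}g$, so that $I\in\mathbb R^M_*$, and let $g_\delta=\Phi I$. By Cauchy–Schwarz, $\|g_\delta\|^2\le\theta\|g\|^2$.

By (E) and the Lipschitz regularity of $\partial\Omega$, we have $\operatorname{diam}\tilde e_m\le C|e_m|^{1/(N-1)}\le C\delta$. So for every $\varphi\in C(\partial\Omega)$, uniform continuity gives
$$\langle g_\delta-g,\varphi\rangle=\sum_m\int_{\tilde e_m}g\,(\bar\varphi_m-\varphi)\longrightarrow0.$$
Thus $g_\delta\rightharpoonup g$ in $L^2(\partial\Omega)$. Since $T$ is compact, $\langle g_\delta,Tg_\delta\rangle\to\langle g,Tg\rangle$. On the other hand,
$$|\langle g_\delta,Tg_\delta\rangle|=|\langle g_\delta,\Phi[T]\Phi^{-1}g_\delta\rangle|\le\theta\sqrt\mu\,\|[T]\|\,\|g\|^2\longrightarrow0.$$
So $\langle g,Tg\rangle=0$ for every $g$, and self-adjointness gives $T=0$. ∎

## 4. Proof of the theorem

By (5), $h$, $\delta$ and $\nu$ tend to zero. Combine Lemma 1, the bound $\|[T]\|\le\sqrt\mu\|T\|$, Lemma 3(a) for $A_0$, and the noise bound. For $A\in\mathcal M\cap BV$ and $B\in\mathcal M$, this gives
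$$\Big\|\big([\mathcal N_h(B)]-R_\varepsilon\big)-[\mathcal N(A)-\mathcal N(A_0)]\Big\|\le C\big(\|A-B\|_{L^1}^\kappa+h^\kappa+\delta\big)+\nu.\tag{12}$$
We use this inequality twice.

**Compactness.** Suppose that $\varepsilon_n\to0$ and that $F_{\varepsilon_n}(B_n)$ is bounded. Then $B_n$ is bounded in $BV$. Along a subsequence, $B_n\to A\in\mathcal M\cap BV$ in $L^1$, with $\operatorname{TV}(A)\le\liminf\operatorname{TV}(B_n)$.

Since $a\to0$, we have $\|[\mathcal N_h(B_n)]-R_{\varepsilon_n}\|\to0$. Applying (12) with this fixed limit $A$ and with $B=B_n$ gives $\|[\mathcal N(A)-\mathcal N(A_0)]\|\to0$. By Lemma 3(b), $A\in S$. Hence, along the subsequence,
$$F_0(A)=\operatorname{TV}(A)\le\liminf F_{\varepsilon_n}(B_n).\tag{13}$$

This proves the subsequence assertion of part 2. The distance assertion follows, because a sequence that stays a positive distance from $S$ has no subsequence converging to a point of $S$.

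**Recovery.** Let $A\in S\cap BV$, and put $t=(h\,a^{1/(2\kappa)})^{1/2}$. By (5),
$$t\to0,\qquad \frac ht=\Big(\frac{h^{2\kappa}}a\Big)^{1/(4\kappa)}\to0,\qquad\frac{t^{2\kappa}}a=\Big(\frac{h^{2\kappa}}a\Big)^{1/2}\to0.$$
For small $\varepsilon$, take $B=A_{h,t}$ from Lemma 2. Since $\mathcal N(A)=\mathcal N(A_0)$, inequality (12) gives
$$F_\varepsilon(A_{h,t})\le \frac{C(t^\kappa+\delta+\nu)^2}{a}+\operatorname{TV}(A_{h,t})\le\operatorname{TV}(A)+o(1).$$
As $A$ was arbitrary,
$$\limsup_{\varepsilon\to0}\,\inf F_\varepsilon\le\inf F_0\le\operatorname{TV}(A_0)<\infty.\tag{14}$$

**Conclusion.** For $\varepsilon>0$, the functional $F_\varepsilon$ is continuous on $\mathcal M_h$, a nonempty compact subset of a finite-dimensional space. So it attains its minimum.

Let $A_\varepsilon$ satisfy $F_\varepsilon(A_\varepsilon)-\min F_\varepsilon\to0$; exact minimizers are one such family. Let $\varepsilon_n\to0$. By (14), the compactness step applies to $A_{\varepsilon_n}$ for large $n$. Along a subsequence, $A_{\varepsilon_n}\to A$ in $L^1$, and (13) and (14) give
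$$\inf F_0\le F_0(A)\le\liminf\min F_{\varepsilon_n}\le\limsup\min F_{\varepsilon_n}\le\inf F_0.$$
So $A$ minimizes $F_0$, and $\min F_{\varepsilon_n}\to\min F_0$ along this subsequence. Since the sequence $\varepsilon_n$ was arbitrary, parts 1 and 3 follow. ∎
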